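\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\bP}{\mathbf P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cY}{\mathcal Y}
\newcommand{\sA}{\mathsf A}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sT}{\mathsf T}
\newcommand{\LQuot}{\mathsf{Quot}^{\log}}
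\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Bad}{Bad}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}
\title{Logarithmic Quot spaces, projectivity, and canonical expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the logarithmic analogue of Grothendieck's theorem that Quot schemes are projective. For a projective morphism of fine and saturated logarithmic schemes and any coherent sheaf, the space of logarithmic quotients with a given Hilbert polynomial has a proper model with projective coarse space. No smoothness, flatness, or characteristic hypothesis is needed. This strengthens the theorem of Kennedy-Hunt and Ranganathan that the space is proper for a logarithmically flat sheaf on a simple normal crossings pair, and the proof is independent of theirs.

The main construction uses determinants of cohomology to attach to each logarithmic quotient a concave function with bounded slopes, on whose expansion the quotient lives. We also remove the smoothness hypothesis from the canonical transversalization theorem of Kennedy-Hunt and Ranganathan.
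\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

\subsection{Context}
Once a Hilbert polynomial is fixed, the Quot scheme of a projective morphism is projective, whatever the base, the singularities, and the sheaf. Its logarithmic counterpart was constructed by Kennedy-Hunt~\cite{KH}, following Li--Wu~\cite{LW} and Maulik--Ranganathan~\cite{MR}. It parameterizes quotients that live on expansions of the target and are transverse to all strata. It is not itself an algebraic stack, but it has algebraic \emph{models}, which differ by logarithmic modifications and root constructions.

Kennedy-Hunt and Ranganathan~\cite{KR} proved that this space is bounded, and hence proper, for a logarithmically flat sheaf on a simple normal crossings (snc) pair. To our knowledge, projectivity has been available only in special cases. Gulbrandsen--Halle--Hulek obtain it by GIT for Hilbert schemes of points on simple degenerations~\cite{GHH}. Kennedy-Hunt constructs locally projective models for points on degenerating abelian surfaces~\cite{KHKummer}. For hypersurfaces in a toric variety, the space is a toric stack governed by a secondary polytope, see~\cite{KH}. The classical embedding in a Grassmannian does not apply in general, because no single scheme carries all the quotients.

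\subsection{Main results}
We establish the logarithmic form of Grothendieck's theorem. The moduli problem and its models are defined in Section~\ref{sec:defs}.

\begin{maintheorem}[Projectivity]\label{thm:A}
Let $X\to B$ be a projective morphism of noetherian fine and saturated logarithmic schemes, where $B$ has an ample line bundle. Fix a relatively ample line bundle $H$, a coherent sheaf $\cE$ on $X$, and a polynomial $\Phi$. Then $\LQuot_\Phi(X/B,\cE)$ has a model that is a proper tame stack over $B$, and whose coarse space is projective over $B$. The model can be chosen to factor through any prescribed logarithmic modification of $\LQuot_\Phi(X/B,\cE)$.
\end{maintheorem}

In characteristic zero the model is Deligne--Mumford. One cannot ask that every model be projective: for one point on a toric threefold the models come from subdivisions of the fan, and some of these are not projective.

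The theorem replaces properness by projectivity in~\cite[Theorem~A]{KR}, and removes the hypotheses on $X$, on $\cE$, and on the base. It applies, for example, to degenerations in mixed characteristic and to divisors with self-intersections. Even for an snc pair it bounds a larger class of objects. The expansions of~\cite{KR} leave the recession fan unchanged, and the precise theorem in the last section of that paper fixes a Hilbert polynomial on every stratum. Here the recession fan is arbitrary and one polynomial is fixed. The space of~\cite{KR} is an open and closed part of ours, so it has projective models too, see Proposition~\ref{prop:boxes}.

Two ingredients can be stated separately. The first is~\cite[Theorem~B]{KR} for arbitrary subdivisions. It is proved there for smooth subdivisions, and the removal of that hypothesis is left open in~\cite[Section~2]{KR}. A related criterion for static sheaves on toric varieties is stated in~\cite{DHKMS}.

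\begin{maintheorem}[Transversalization without smoothness]\label{thm:B}
Let $\mathcal F$ be a coherent sheaf on a projective snc pair $(X,D)$ with cone complex $\Sigma$. Let $X'\to X$ be induced by any subdivision $\Sigma'$ of $\Sigma$. The strict transform of $\mathcal F$ is algebraically transverse if and only if $\Sigma'$ refines the Gr\"obner stratification.
\end{maintheorem}

The second is a canonical choice of expansion. We state it here for pairs.

\begin{maintheorem}[Canonical expansions]\label{thm:C}
Let $(X,D)$ be a projective snc pair with cone complex $\Sigma\subset\RR^r$, and fix $H$, $\cE$, $\Phi$. There is a finite set $\mathcal A\subset\ZZ^r$ and a rule assigning to each logarithmic quotient $F$ with Hilbert polynomial $\Phi$, over a standard logarithmic point, a function
\[
\phi_F(x)=\min_{u\in\mathcal A}\big(c_u(F)+\langle u,x\rangle\big),\qquad c_u(F)\in\QQ\cup\{\infty\},
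\]
such that $F$ is represented on the expansion given by the domains of linearity of $\phi_F$. The function varies piecewise linearly in families.
\end{maintheorem}

\subsection{Overview}
Suppose first that $X$ is toric and that $F$ is the limit of a quotient over a valued field. The valuations of the Pl\"ucker coordinates of its Hilbert point define a concave function with bounded slopes, whose domains of linearity form the Gr\"obner complex, see~\cite{KSZ,AN}. A general logarithmic quotient is not such a limit, and its derived pushforward to $X$ need not be a quotient sheaf.

We recover the function in stages. Suppose we have an expansion on which $F$ is an ordinary quotient away from a set of dimension $j$. A general linear section of codimension $j+1$ misses that set, so it has a Hilbert point. A determinant of cohomology makes this point a polynomial in the equations of the section. Translating the section by the torus then yields a concave function, and subdividing along it lowers $j$ by one. The coefficients of all these polynomials give a map from the moduli space to a projective toric stack that carries the universal expansion. The moduli space embeds in the ordinary relative Quot scheme over this stack.

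Several ideas come from earlier work. The polynomials extend to complexes the generalized Chow forms of Fogarty~\cite{Fog}, using the determinant of Knudsen--Mumford~\cite{KM}. The toric stack is an iterated, vector-valued version of the toric variety of a secondary polytope~\cite{GKZ,Ale}. The embedding in a toric bundle follows~\cite{KR}, the reduction of a general logarithmic structure follows~\cite{ACMW}, and the construction of limits adapts an argument of Tevelev~\cite{Tev}.

\subsection{Roadmap}
Section~\ref{sec:prelim} sets up the problem and reduces it to toric bundles. Theorem~\ref{thm:B} is proved in Section~\ref{sec:descent}, in a form that also controls the failure of descent. Section~\ref{sec:canonical} constructs canonical expansions, and Section~\ref{sec:finite} bounds them, proving Theorem~\ref{thm:C}. Theorem~\ref{thm:A} is proved in Section~\ref{sec:models}.

\subsection{Conventions and terminology}
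Schemes and stacks are noetherian. Logarithmic structures and their fiber products are fine and saturated. A \emph{standard point} is the standard logarithmic point over an algebraically closed field. Fans, polyhedral decompositions, and piecewise linear functions are finite and rational, and $\gamma^\circ$ is the relative interior of $\gamma$. The dimension of a sheaf is that of its support, and negative dimension means empty. We write $\bP(U)$ for the space of lines in $U$, and $\nabla\Phi(m)=\Phi(m)-\Phi(m-1)$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Logarithmic quotients and models}\label{sec:defs}
Let $S$ be a logarithmic scheme or algebraic stack over $B$. An \emph{expansion} over $S$ is a logarithmic modification of $X\times_BS$ that is integral and saturated over $S$. A coherent sheaf on it is \emph{algebraically transverse}, or just \emph{transverse}, if it is flat over Olsson's stack $\mathcal Log_S$~\cite{Ols}. Transverse sheaves are flat over $S$, and they stay transverse under base change and under pullback to finer expansions.

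A \emph{logarithmic quotient} of $\cE$ is a transverse quotient $F$ of the pullback of $\cE$ to an expansion. Two are equivalent if they agree on a common logarithmic modification. The functor $\LQuot_\Phi(X/B,\cE)$ parameterizes the classes with $\chi(F\otimes H^m)=\Phi(m)$ on all fibers.

\begin{definition}
A \emph{cover} is a composite of strict smooth surjections, logarithmic modifications, and root constructions. A \emph{model} for a class of logarithmic quotients is an algebraic stack $\sQ$ with logarithmic structure, carrying a family in that class, such that:
\begin{enumerate}
\item[(M1)] every family in the class over $S$ is pulled back from $\sQ$ after a cover of $S$;
\item[(M2)] two maps $S\to\sQ$ inducing equivalent families agree after a cover of $S$.
\end{enumerate}
\end{definition}

Thus $\sQ$ and the moduli functor have the same sheafification with respect to covers. For this viewpoint on logarithmic moduli, see~\cite{DHKMS}.

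\subsection{Expansions of toric bundles}\label{sec:toric}
Let $N=\ZZ^r$ with $r\geq1$, with dual lattice $M$ and torus $T$. Let $Z$ be a product of projective spaces over $\ZZ$, with $\cO_Z(1)=\cO(1,\dots,1)$. Let $P\to Z$ be a $T$-torsor and let $n$ be the dimension of $P$ over $\ZZ$. Give
\[
\PP=P\times^T(\PP^1)^r
\]
its fiberwise toric logarithmic structure. Most of the paper concerns logarithmic quotients of $\cO^e$ on $\PP$.

For a fan $\Delta$ in a lattice $\Lambda$, write $\mathbb V(\Delta)$ for its toric scheme and $\sA_\Delta=[\mathbb V(\Delta)/T_\Lambda]$. To \emph{refine} $\Delta$ is to cut it by finitely many hyperplanes and pass to a sublattice of finite index. Objects over $\sA_\Delta$ are then replaced by their pullbacks.

Let $\Gamma$ be a subdivision of the product of $\Delta$ with the fan of orthants in $N_\RR$. Call $\Gamma$ \emph{semistable} over $\Delta$ if each of its cones maps onto a cone of $\Delta$, surjectively on lattice points. This holds after refining $\Delta$, and it persists under pullback. It implies that $\mathbb V(\Gamma)\to\mathbb V(\Delta)$ is flat with reduced fibers, compare~\cite{AK}. Given $S\to\sA_\Delta$, put
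\[
\pi\colon W_\Gamma=S\times_{\sA_\Delta}[\mathbb V(\Gamma)/T_\Lambda]\longrightarrow S,\qquad Y_\Gamma=P\times^TW_\Gamma .
\]
Then $Y_\Gamma$ is an expansion of $\PP$, and transversality on it means flatness over $[W_\Gamma/T]$. After a cover of $S$, every logarithmic modification of $\PP\times S$ is dominated by some $Y_\Gamma$: choose a chart for $S$, extend the finitely many walls of the modification to hyperplanes, and refine.

Over a standard point, $\Gamma$ is a polyhedral decomposition of $N_\RR$ with integral vertices. We dilate without comment, so rational vertices are allowed. A cell $\gamma$ has a subtorus $T_\gamma\subset T$ of parallel directions, and gives a stratum $O_\gamma=P/T_\gamma$ of $Y_\Gamma$. For $w\in\gamma^\circ$, let $z_w\in W_\Gamma$ be the base point of the orbit of $\gamma$. Every geometric fiber of a semistable family is, as a scheme, its fiber over a standard point.

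An integral function $f$, linear on the cones of $\Gamma$, defines an equivariant line bundle $\cL(f)$ on $W_\Gamma$, and so a line bundle on $Y_\Gamma$. Our convention is that it is locally generated by the monomial $f$. Thus concave functions give globally generated bundles on $W_\Gamma$, and $\cL(-f)$ has a canonical section if $f\geq0$. For concave $f$, write $\Gamma_f$ for the decomposition into domains of linearity. The \emph{slopes} of $f$ are its gradients on the maximal domains, and their convex hull is its \emph{Newton polytope} $Q$.

We use three standard toric facts. The first two follow from Demazure vanishing and base change. The third holds because the $r$-th dilate of a lattice polytope in $M_\RR$ is normal.
\begin{enumerate}
\item[(T1)] For a map $p\colon Y_{\Gamma'}\to Y_\Gamma$ of expansions, $Rp_*\cO=\cO$. Hence $Rp_*p^*F=F$ for transverse $F$.
\item[(T2)] If $f$ is concave on the fibers, then
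\[
R\pi_*\cL(f)=\bigoplus_{u\in Q\cap M}\cL(c_u)\,\chi^u,\qquad c_u=\max_x\big(f(x)-\langle u,x\rangle\big).
\]
The section indexed by $u$ is nonzero at $z_w$ exactly when $c_u+\langle u,w\rangle=f(w)$.
\item[(T3)] If moreover $\Gamma=\Gamma_f$, then $\cL(rf)$ is very ample on $W_\Gamma$ over $S$.
\end{enumerate}

\subsection{Equivariant maps to projective space}
Let $\mathcal U=\bigoplus_i\cL(\ell_i)$ be a vector bundle on $S$, with $\ell_i\in\Lambda^\vee$. Choose $u_i\in M$, and let $T$ act on $\mathcal U$ so that each $\cL(\ell_i)\chi^{u_i}$ has weight zero.

\begin{lemma}\label{lem:equivariant}
Let $\theta\colon W_\Gamma\to\bP(\mathcal U)$ be an equivariant map over $S$.
\begin{enumerate}[(i)]
\item Locally on $S$ there is an equivariant isomorphism $\theta^*\cO(1)\cong\cL(f)$. The function $f$ is concave on fibers, with slopes among the $u_i$, and is unique up to a function on the base.
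\item If one $f$ serves on all of $S$, then $\theta=[\theta_i\chi^{u_i}]$ for a line bundle $\mathcal N$ on $S$ and sections $\theta_i$ of $\mathcal N\otimes\cL(\ell_i+c_{u_i})$, where $u_i\in Q$. For every $s\in S$ and every slope $u$ of $f$ over $s$, some $\theta_i$ with $u_i=u$ is nonzero at $s$.
\item Over a standard point, if $f$ is affine near $w$ along the line $w+\RR v$, then the cocharacter $v$ fixes $\theta(z_w)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $s$ be a geometric point with cone $\sigma\in\Delta$. On the orbit of a cell $\gamma$, the torus $T_\gamma$ acts on $\theta^*\cO(1)$ by a character, and these characters are compatible with faces. For $c\in\sigma^\circ$ they form a closed, piecewise constant one-form on $\{c\}\times N_\RR$. Integrate it to a function $f$ vanishing at a chosen vertex. The vertices are integral linear functions of $c$, so $f$ is integral and linear on cones. It is Lipschitz on $\sigma^\circ\times N_\RR$, so it extends continuously over $\sigma$.

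All stabilizers act trivially on $\lambda=\theta^*\cO(1)\otimes\cL(-f)$ over $s$. Hence $\lambda$ has an invariant trivialization on the chart of each maximal cell of this fiber. The transition functions are constants, and the cover of $N_\RR$ by maximal cells has contractible nerve. So $\lambda$ is equivariantly trivial on the fiber. Since $H^1(\cO)=0$ there, the trivialization extends over a neighborhood of $s$. The function $f$ is concave because $\theta^*\cO(1)$ has nonnegative degree on the invariant curves.

If $f$ is global, then $\lambda=\pi^*\mathcal N$ with $\mathcal N=\pi_*\lambda$, and (T2) gives the form of $\theta$. At the fixed point of a maximal cell with slope $u$, only the section indexed by $u$ is nonzero. This proves the rest of (i) and (ii). In (iii), all $u$ with $c_u+\langle u,w\rangle=f(w)$ take the same value on $v$.
\end{proof}

\subsection{Reduction to a toric bundle}\label{sec:reduction}
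Over $\mathbb C$, the following is due to Abramovich--Chen--Marcus--Wise, see~\cite[Proposition~1.3.1]{ACMW}. We recall the argument, which does not involve the ground ring.

\begin{lemma}\label{lem:ACMW}
A logarithmic scheme $X$ has a logarithmic modification $X'$ whose characteristic monoid is generated by finitely many global sections, and has a global section $\psi$ with $\cL(\psi)$ ample over $X$.
\end{lemma}

\begin{proof}
Up to isomorphism, finitely many cones occur on $X$. It suffices to subdivide them compatibly with all isomorphisms between faces. Subdivide barycentrically, and label each ray by the dimension of the face of which it is the barycenter. The rays of any cone now have distinct labels, so no two points of one cone are identified. Resolve by star subdivisions, each performed at a full set of identified points and given a new label. For each label, take the function that is $1$ on the primitive generators with that label and $0$ on the other rays. These functions generate. Each star subdivision has a relatively ample bundle of the required form, hence so does the composite.
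\end{proof}

Consider the situation of Theorem~\ref{thm:A}. Replacing $B$ by a logarithmic modification does not affect (M1) or (M2), so we assume that its characteristic monoid has $r_0$ global generators. After twisting, $H$ is ample and $\cE$ is a quotient of $\cO^e$.

Apply the lemma to $X$, and choose generators that include $\psi$. They give a map $X'\to[\mathbb A^r/T]$. Adding the sum of all generators to a large multiple of $\psi$, we find $u_0\in\ZZ_{>0}^r$ and $a>0$ with $H^a\otimes\cL(u_0)$ ample on $X'$. For an snc pair we simply take $X'=X$, with the components of $D$ as generators.

Every line bundle on $X'$ is a ratio of globally generated ones. So we can choose $X'\to Z$ such that $X'\to Z\times B$ is a closed immersion, the $T$-torsor on $X'$ is pulled back from a torsor $P\to Z$, and a power of $H$ is pulled back from a globally generated bundle $H_Z$. Adding one more factor to $Z$, we arrange that $\cO_Z(1)$ pulls back to a sufficiently divisible power of $H^a\otimes\cL(u_0)$. We obtain $X'\to P\times^T\mathbb A^r\subset\PP$. After scaling $u_0$ and $H_Z$,
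\begin{equation}\label{eq:H}
H_Z\cong\cO_Z(1)\otimes\cL(-\|\cdot\|)\quad\text{on }X',\qquad\text{where }\|x\|=\textstyle\sum_i u_{0,i}|x_i|.
\end{equation}

The map $X'\to\PP\times B$ is a closed immersion of schemes and is surjective on characteristic monoids, so it is a monomorphism. The finitely many cones of $X'$ embed in $\RR^{r_0}\times N_\RR$ with saturated lattices. Fix a hyperplane arrangement $\Gamma_X$ in which each of them is a union of cones. If an expansion $Y$ of $\PP$ over $S\to B$ subdivides $\Gamma_X$, then
\[
X_Y:=X'\times_{\PP\times B}Y\longrightarrow Y
\]
is a strict finite monomorphism, that is, a strict closed immersion. The $X_Y$ are expansions of $X$. Extending walls to hyperplanes as before shows that, after a cover of $S$, they dominate every logarithmic modification of $X\times_BS$.

Up to covers, logarithmic quotients of $\cE$ are therefore the logarithmic quotients of $\cO^e$ on $\PP$ that factor through $\cO^e_Y\to\cE|_{X_Y}$. By (T1), this condition does not depend on $Y$. It is a closed condition on $S$, because the quotient is flat and proper over $S$.

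\section{Descent for transverse quotients}\label{sec:descent}

Let $F$ be a logarithmic quotient of $\cO^e$ on $\PP$ over a standard point. For $w\in N_\QQ$, choose an expansion carrying $F$ and the cell $\gamma$ with $w\in\gamma^\circ$. The \emph{initial degeneration} $F_w$ is the pullback of $F|_{O_\gamma}$ to $P$. It is a quotient of $\cO_P^e$ independent of the expansion. The \emph{Gr\"obner stratification} groups the points $w$ according to $F_w$.

\subsection{Contracting one wall}
Let $\Gamma^1$ be obtained by cutting $\Gamma^0$ with an affine hyperplane, and let $q\colon Y_{\Gamma^1}\to Y_{\Gamma^0}$ be the induced map. If a cell $\gamma$ is not cut, then $q$ is an isomorphism near $O_\gamma$. Otherwise $\gamma$ splits into cells $\gamma_+$ and $\gamma_-$ along $\gamma_0$. The reduced preimage $E$ of $O_\gamma$ is then a $\PP^1$-bundle with open stratum $O_{\gamma_0}$.

\begin{lemma}\label{lem:wall}
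Let $\gamma$ be a cell that is cut, and let $U$ be an open neighborhood of $y\in O_\gamma$. Let $F_1$ be a transverse quotient of $\cO^e$ on $q^{-1}U$ whose restriction to $O_{\gamma_0}$ is pulled back from a quotient $G$ on $O_\gamma\cap U$. Then $F_1$ is pulled back from a transverse quotient near $y$.
\end{lemma}

\begin{proof}
Work in the chart of $\gamma$, and write $\hat\gamma$ for the cone over a cell $\gamma$. We have
\[
\hat\gamma_+^\vee\cap\hat\gamma_-^\vee=\hat\gamma^\vee,\qquad\hat\gamma_+^\vee\cup\hat\gamma_-^\vee=\hat\gamma_0^\vee .
\]
So the \v Cech sequence $0\to A\to A_+\oplus A_-\to A_0\to0$ of monoid algebras is exact, and it remains exact on the special fiber. Grade it by a lattice point in the interior of $\hat\gamma_0$. Let $J_a$ and $I_a$ be the ideals on $Y_{\Gamma^0}$ and $Y_{\Gamma^1}$ generated by the monomials of degree at least $a$. Then $J_1$ and $I_1$ define $O_\gamma$ and $E$, and the two filtrations are cofinal with the powers of these ideals. Exactness in each degree gives $Rq_*I_a=J_a$.

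Let $K$ be the kernel of $\cO^e\to F_1$. By transversality, $F_1|_E$ has no sections supported off $O_{\gamma_0}$. Hence $F_1|_E=q^*G$, and $K|_E$ is the pullback of the kernel of $\cO^e\to G$. The sheaves $I_a/I_{a+1}$ are flat over $O_\gamma$, since they come from equivariant sheaves on the toric fiber. Transversality and the projection formula give
\[
Rq_*(I_aF_1/I_{a+1}F_1)=Rq_*(q^*G\otimes I_a/I_{a+1})=G\otimes J_a/J_{a+1},
\]
and similarly for $K$. By the theorem on formal functions, $R^1q_*(I_aF_1)$ and $R^1q_*(I_aK)$ vanish at $y$.

Localize at $y$. The vanishing shows that $F_0=q_*F_1$ is a quotient of $\cO^e$, that $q_*(I_aF_1)=J_aF_0$, and that the maps
\[
J_a/J_{a+1}\otimes F_0\longrightarrow J_aF_0/J_{a+1}F_0
\]
are isomorphisms, with $F_0/J_1F_0=G$. By induction on $a$, the kernel of $J_1\otimes F_0\to F_0$ lies in the image of every $J_a\otimes F_0$. It vanishes by Krull's theorem. Every sheaf on $O_\gamma$ is flat over the corresponding reduced point of $[W_{\Gamma^0}/T]$, so the local criterion for flatness shows that $F_0$ is transverse at $y$, hence near $y$. Finally, $q^*F_0\to F_1$ is a surjection onto a transverse sheaf and is an isomorphism on $E$. Its kernel therefore vanishes near $q^{-1}(y)$.
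\end{proof}

\subsection{The bad locus}
Let $\Gamma$ be any decomposition subdividing the orthants. Choose successive hyperplane cuts $\Gamma=\Gamma^0,\Gamma^1,\dots,\Gamma^s$ such that $Y_{\Gamma^s}$ carries $F$, and write $p\colon Y_{\Gamma^s}\to Y_\Gamma$. Say that $F$ \emph{descends} over an open set of $Y_\Gamma$ if it is pulled back from a transverse quotient there. That quotient must be $p_*F$. So there is a largest such open set, and we call its complement $\Bad(\Gamma)$.

\begin{definition}
Let $j\geq-1$. A cell $\gamma$ is \emph{$j$-adapted} to $F$ if, for every rational $w\in\gamma^\circ$ and every nonzero cocharacter $v$ of $T_\gamma$, the quotient $F_w$ is $v$-invariant away from a $v$-invariant closed subset of $P$ of dimension at most $j+1$. A decomposition is $j$-adapted if all its cells are.
\end{definition}

Every decomposition is $n$-adapted, and a subdivision of a $j$-adapted decomposition is $j$-adapted.

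\begin{proposition}\label{prop:bad}
If the cell $\gamma$ of $\Gamma$ is $j$-adapted, then $\Bad(\Gamma)\cap O_\gamma$ has dimension at most $j$. If in addition $\gamma^\circ$ contains no vertex of $\Gamma^s$, the dimension is at most $j-1$.
\end{proposition}

\begin{proof}
We induct on $s$, and may assume that the first hyperplane cuts $\gamma$. By induction, $q(\Bad(\Gamma^1))\cap O_\gamma$ satisfies the bound. Let $U$ be its complement in $O_\gamma$, and let $F_1$ be the descent of $F$ to $Y_{\Gamma^1}\smallsetminus\Bad(\Gamma^1)$.

Choose $w\in\gamma_0^\circ$, and $v$ parallel to $\gamma$ but not to $\gamma_0$. Over $U$, the quotient $F_w$ is pulled back from $F_1|_{O_{\gamma_0}}$, so it is $T_{\gamma_0}$-invariant. Consider the smallest $v$-invariant closed subset of $P|_U$ away from which $F_w$ is $v$-invariant. It is invariant under $T_{\gamma_0}$ as well, hence under $T_\gamma$. So it is the preimage of a closed subset of $U$ of dimension at most $j+1-\dim\gamma$. Away from that subset, Lemma~\ref{lem:wall} applies. It remains to note that $\dim\gamma\geq1$, and that $\dim\gamma\geq2$ if $\gamma_0$ is not a vertex.
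\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Present a twist of $\mathcal F$ as a quotient of $\cO^e$. Its strict transform is transverse on some logarithmic modification~\cite{Tev,KH}, and so defines a logarithmic quotient $F$. The strict transform on $X'$ is transverse exactly when $F$ descends to $X'$. In that case $F_w$ is constant on the interior of each cone of $\Sigma'$.

Conversely, suppose that $F_w$ is constant on $\gamma^\circ$ for each cone $\gamma$ of $\Sigma'$. For general $w\in\gamma^\circ$ it is $T_\gamma$-invariant, so $\gamma$ is $(-1)$-adapted. Extend $\gamma$ to a decomposition of $N_\RR$, and apply Proposition~\ref{prop:bad} to $\gamma$ and its faces. It follows that $F$ descends over the chart of $\gamma$.
\end{proof}

\begin{corollary}\label{cor:families}
Let $p\colon Y_{\Gamma'}\to Y_\Gamma$ be a map of expansions over any $S$, and let $F$ be a transverse quotient of $\cO^e$ on $Y_{\Gamma'}$. If $\Gamma$ is $(-1)$-adapted at every standard point, then $F$ descends to $Y_\Gamma$.
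\end{corollary}

\begin{proof}
By Proposition~\ref{prop:bad}, $F$ descends on each geometric fiber. So $F$ and its kernel, which are flat over $S$, have no higher direct images on fibers. By cohomology and base change, $p_*F$ is an $S$-flat quotient of $\cO^e$ whose formation commutes with passage to fibers. The fiberwise criteria show that it is transverse and that $p^*p_*F\to F$ is an isomorphism.
\end{proof}

\subsection{Direct images}
For $j\geq0$, a \emph{$j$-quotient} on a projective scheme over a field is a map $\cO^e\to K$ in the bounded coherent derived category such that $K$ lies in nonnegative degrees and
\[
\dim\operatorname{coker}(\cO^e\to\mathcal H^0K)\leq j,\qquad\dim\mathcal H^iK\leq j-1\quad\text{for }i>0 .
\]
A $0$-quotient is thus a map of sheaves whose cokernel has finite length. For $j\geq1$, restricting a $j$-quotient to a generic member of a basepoint free linear system gives a $(j-1)$-quotient.

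\begin{corollary}\label{cor:jquot}
If $\Gamma$ is $j$-adapted and $j\geq0$, then $\cO^e\to Rp_*F$ is a $j$-quotient. More generally, let $F'$ be any quotient of $\cO^e$ on $Y_{\Gamma^s}$, and suppose that its direct image on every $Y_{\Gamma^i}$ is a quotient of $\cO^e$ outside dimension $j$. Then $\cO^e\to Rp_*F'$ is a $j$-quotient.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:bad}, it suffices to prove the second statement. By induction, the derived image $K$ on $Y_{\Gamma^1}$ is a $j$-quotient. The sheaves $\mathcal H^iK$ with $i>0$ contribute only in dimension at most $j-1$. Since $q$ has fibers of dimension at most one, $R^1q_*$ is right exact, and it kills $\cO^e$. So $R^1q_*\mathcal H^0K=R^1q_*C$, where $C$ is the cokernel of $\cO^e\to\mathcal H^0K$. This sheaf is supported where the support of $C$ has one-dimensional fibers, so it has dimension at most $j-1$.
\end{proof}

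\section{Truncated Hilbert points and canonical expansions}\label{sec:canonical}

\subsection{Truncated Hilbert points}
We use Mumford's regularity theorem: a quotient of $\cO^e$ on $\PP^a$ and its kernel are $m_0$-regular, with $m_0$ depending only on $a$, $e$, and the Hilbert polynomial, and not on the field~\cite{Nit}.

\begin{lemma}\label{lem:regularity}
Given $a\geq1$, $e$, and a polynomial $\Psi$, there is $m_0$ with the following property. If $\cO^e\to G$ is a $0$-quotient on $\PP^a$ with Hilbert polynomial $\Psi-\ell$, for an integer $\ell\geq0$, then $\ell\leq\Psi(m_0)$, and $G(m)$ has no higher cohomology for $m\geq m_0$.
\end{lemma}

\begin{proof}
Let $G'$ be the image of $\cO^e$, of colength $\ell'$. The direct sum of $G'$ with the structure sheaf of $\ell+\ell'$ points is a quotient of $\cO^{e+1}$ with Hilbert polynomial $\Psi$. Apply Mumford's theorem to it.
\end{proof}

Fix $j\geq0$, a polynomial $\Psi$, and the rank of a vector bundle $V$. Choose $m>m_0$ such that the kernel of every quotient of $\cO^e$ with Hilbert polynomial $\nabla\Psi$ is $m$-regular. Put $\rho=\nabla\Psi(m)$, $\delta=(j+1)\Psi(m-1)$, and
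\[
U(V)=\textstyle\bigwedge^\rho\big((\Sym^mV)^{\oplus e}\big)^\vee\otimes\Sym^\delta\big((V^{\oplus(j+1)})^\vee\big).
\]

\begin{proposition}\label{prop:theta}
Let $V$ be a vector bundle on a scheme $W$, let $g\colon\cY\to\bP(V^\vee)$ be proper, and let $F$ be a $W$-flat quotient of $\cO_\cY^e$. Suppose that at each geometric point $z$, the complex $Rg_{z*}F_z$ is a $j$-quotient whose Hilbert polynomial has $j$-th difference $\Psi$.
\begin{enumerate}[(i)]
\item There is a section $\theta$ of $\bP(U(V))\to W$, compatible with base change and isomorphisms. Its value at $z$ depends only on the $j$-quotient.
\item Suppose that a one-parameter subgroup $v$ of $GL(V_z)$ fixes $\theta(z)$. Then the image $F'$ of $\cO^e\to g_{z*}F_z$ is $v$-invariant away from a $v$-invariant closed set of dimension at most $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\mathbb A\to W$ be the space of tuples $h=(h_0,\dots,h_j)$ of elements of $V$. Tensor $F(m)$ with the Koszul complex of $h$ and push forward. This gives a perfect complex $C$ of rank $\rho$ on $\mathbb A$, with a map $(\Sym^mV)^{\oplus e}\to C$. The filtration by Koszul degree identifies $\det C$ with the pullback of a line bundle $\lambda$ on $W$.

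Fix $z$ and take $h_1,\dots,h_j$ generic. They cut $Rg_{z*}F_z$ down to a $0$-quotient $G$ with Hilbert polynomial $\Psi$. By Lemma~\ref{lem:regularity}, for \emph{every} $h_0$ we have
\begin{equation}\label{eq:C}
C(h)=\big[H^0(G(m-1))\xrightarrow{\ h_0\ }H^0(G(m))\big]\quad\text{in degrees }-1,0 .
\end{equation}
Let $\Omega\subset\mathbb A$ be the open set on which $C$ has Tor-amplitude in $[-1,0]$. Its complement in $\mathbb A_z$ is $GL_{j+1}$-invariant, and by~\eqref{eq:C} it does not dominate the space of $(h_1,\dots,h_j)$. The equation of a divisorial component would be independent of $h_0$, hence by invariance independent of every $h_i$. So the complement has codimension at least two in each fiber.

On $\Omega$ there is a canonical map $\bigwedge^\rho\mathcal H^0C\to\det C$. Locally, if $C=[C^{-1}\to C^0]$, it takes the wedge product with the image of a basis of $C^{-1}$. We obtain
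\[
\textstyle\bigwedge^\rho\big((\Sym^mV)^{\oplus e}\big)\longrightarrow\lambda
\]
on $\Omega$. This map extends uniquely to $\mathbb A$, since $\mathbb A$ is smooth over $W$ and so has depth at least two along the complement. Scaling $h$ by $a$ changes the Koszul complex by an isomorphism that is $a^i$ in degree $-i$. Hence the map is homogeneous in $h$ of degree
\[
\sum_i(-1)^{i+1}\,i\binom{j+1}{i}\chi(F_z(m-i))=(j+1)\Psi(m-1)=\delta .
\]
It is therefore a section $\theta$ of $\lambda\otimes U(V)$.

Let $F''$ be the quotient of $F'$ by its largest subsheaf $F'_{\leq j}$ of dimension at most $j$. For generic $h$, the restriction of $G$ to $\{h_0=0\}$ is the quotient $F''|_{\{h=0\}}$, with Hilbert polynomial $\nabla\Psi$. The value of $\theta(z)$ at $h$ is its $m$-th Hilbert point. In particular $\theta(z)\neq0$, which proves (i).

For (ii), the point $\theta(z)$ determines $F''|_{\{h=0\}}$ for generic $h$, and this determines $F''$. Indeed, suppose that $\cO^e/K_1$ and $\cO^e/K_2$ have the same generic restriction and no nonzero subsheaves of dimension at most $j$. Then $(K_1+K_2)/K_i$ restricts to zero, so it has dimension at most $j$ and vanishes. Thus $F''$ is $v$-invariant.

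Let $S$ be a $j$-dimensional component of the support of $F'_{\leq j}$. Take $h_1,\dots,h_j$ generic, and let $h_0$ vanish at one of their common zeros on $S$. The sheaf $G$ has a nonzero subsheaf supported at that point. So the map in~\eqref{eq:C} is not injective, and $\theta(z)$ vanishes at $h$. Such tuples are dense in the Chow divisor of $S$, which is therefore a component of the zero locus of $\theta(z)$. Since $\mathbb G_m$ is connected, this divisor is $v$-invariant, and so is $S$. The other components of the support have dimension less than $j$, so their translates by $v$ sweep out sets of dimension at most $j$. Away from the closures of all these sets, $F'=F''$.
\end{proof}

\subsection{The canonical expansion}
Put $\alpha(x)=-\sum|x_i|$. Let $F$ be a logarithmic quotient of $\cO^e$ over a standard point $S$, carried by $Y_\Gamma$. We define concave functions with integral slopes
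\[
\phi_n=\alpha,\ \phi_{n-1},\ \dots,\ \phi_{-1}
\]
such that $\Gamma_{\phi_j}$ is $j$-adapted. The passage from $\phi_j$ to $\phi_{j-1}$ records a discrete datum $\tau_j$ and a rational vector $c_j$. Inductively, $\phi_j$ is the minimum of a finite list of linear forms in $(c_{>j},x)$, with integral slopes in $x$, and this list depends only on $\tau_{>j}$. The auxiliary choices $b$, $m$, $i_0$ below are made once for each value of the discrete data.

\begin{construction}\label{con:step}
Suppose that $\phi_j$ is given, with $j\geq0$.

\smallskip\noindent\emph{Step 1: a projective embedding for each $w\in N_\QQ$.} The function
\[
\tilde\phi(w,x)=r\big(\phi_j(x)+\alpha(x-w)\big)
\]
is the minimum of a list of linear forms in $(c_{>j},w,x)$. Consider the convex combinations of these forms that have integral $x$-slope and involve only forms with affinely independent $x$-slopes. There are finitely many, say
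\[
\mu=\ell_\mu(c_{>j})+\langle u'_\mu,w\rangle+\langle u_\mu,x\rangle ,
\]
and each satisfies $\mu\geq\tilde\phi$. For fixed $w$, every generator in (T2) for $\tilde\phi(w,\cdot)$ is one of the $\mu$. To see this, apply Carath\'eodory's theorem to the forms that attain the minimum at a point where the generator equals $\tilde\phi$. Choose $b$ such that every $\cL(u_\mu)(b)$ is very ample on $Z$, and put
\[
V=\bigoplus_\mu\cL(\ell_\mu)\otimes H^0\big(Z,\cL(u_\mu)(b)\big).
\]
By (T3), the bundle $L=\cL(\tilde\phi)(b)$ embeds the expansion defined by $\tilde\phi(w,\cdot)$ in $\bP(V^\vee)$.

\smallskip\noindent\emph{Step 2: moving $w$.} For sufficiently divisible $k$, let $T'$ be the torus with cocharacter lattice $kN$. Choose a semistable family $W\to S$ as in Section~\ref{sec:toric}, for the torus $T'$ and with tropical coordinate $w$. Take its fan so fine that $\Gamma_{\tilde\phi}$ and its common subdivision with $\Gamma$ are semistable over it. These define expansions over $W$ and $T'$-equivariant maps
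\[
\widehat\cY\longrightarrow\cY\hookrightarrow W\times_S\bP(V^\vee),
\]
where $T'$ acts on the summand $\mu$ of $V$ through $u'_\mu$. The pullback of $F$ to $\widehat\cY$ is equivariant and $W$-flat. Since $\Gamma_{\tilde\phi}$ subdivides $\Gamma_{\phi_j}$, Corollary~\ref{cor:jquot} shows that its derived image on each fiber is a $j$-quotient. Put $\Psi_j=\nabla^j\chi(F\otimes L^m)$. Proposition~\ref{prop:theta} gives an equivariant map
\[
\theta\colon W\longrightarrow\bP(U(V)).
\]

\smallskip\noindent\emph{Step 3: the new function.} The monomial basis gives $U(V)=\bigoplus_i\cL(\ell_i)$, with $\ell_i$ linear in $c_{>j}$ and with weights $u_i\in M_\QQ$. These depend only on $\tau_{>j}$ and $\Psi_j$. Let $f_j$ be the function that Lemma~\ref{lem:equivariant} attaches to $\theta$, and let $Q_j$ be its Newton polytope. Put
\[
\tau_j=(\Psi_j,Q_j),\qquad I_j=\{i:u_i\in Q_j\},\qquad c_{j,i}=\max_w\big(f_j(w)-\langle u_i,w\rangle\big)\quad(i\in I_j).
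\]
Normalize $f_j$ by $c_{j,i_0}=0$ for a fixed $i_0\in I_j$. Then $f_j=\min_i(c_{j,i}+\langle u_i,\cdot\rangle)$. The vector $c_j$ lies in the polyhedral cone $C_j$ of normalized vectors that are the values at the $u_i$ of a convex function on $Q_j$. Finally, put $\phi_{j-1}=\phi_j+df_j$, where $d$ is the least common denominator of the $u_i$.
\end{construction}

For general $w$, the gradient of $f_j$ at $w$ is the weight of the fixed point $\theta(z_w)$. By (T1) and Proposition~\ref{prop:theta}(i), it does not depend on $\Gamma$, $k$, or $W$. So $\tau_j$ and $c_j$ depend only on the equivalence class of $F$, and $c_j$ scales under dilation.

\begin{proposition}\label{prop:adapted}
The decomposition $\Gamma_{\phi_{j-1}}$ is $(j-1)$-adapted.
\end{proposition}

\begin{proof}
Let $w$ be interior to a cell and let $v\in kN$ be parallel to it. Both $\phi_j$ and $f_j$ are affine along $v$ near $w$. By Lemma~\ref{lem:equivariant}(iii), the cocharacter $v$ of $T'$ fixes $\theta(z_w)$. So the sheaf $F'$ of Proposition~\ref{prop:theta}(ii) is $v$-invariant away from an invariant closed set of dimension at most $j$.

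The point $x=w$ is a vertex of the decomposition defined by $\tilde\phi(w,\cdot)$. Its stratum is an open copy of $P$ in the fiber of $\cY$ at $z_w$. Over it, $\widehat\cY\to\cY$ is an isomorphism and $F'=F_w$. The only coordinates that do not vanish identically on $P\subset\bP(V^\vee)$ are those with $\mu(w,w)=\tilde\phi(w,w)$. Now $\mu\geq\tilde\phi$, and $\tilde\phi$ is affine along $(v,v)$ near $(w,w)$. So $\langle u_\mu+u'_\mu,v\rangle$ is the same for all these $\mu$. Hence the cocharacter $v$ of $T'$ preserves $P$, and acts on it as the cocharacter $v$ of $T$ does, up to inversion. The claim follows.
\end{proof}

This completes the induction. By Proposition~\ref{prop:bad}, $F$ descends to the expansion of $\phi_{-1}$. Fix a very ample bundle $\cL(r\phi_{-1})(b)$ on it, and let $\tau_{-1}$ be the Hilbert polynomial of $F$ for this bundle.

\begin{definition}
The \emph{type} of $F$ is $\tau=(\tau_n,\dots,\tau_{-1})$. Its \emph{position} is $c(F)=(c_n,\dots,c_0)\in C_\tau:=\prod_jC_j$.
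\end{definition}

\subsection{Behavior in families}

\begin{proposition}\label{prop:PL}
Let $S\to\sA_\Delta$ be strict, and let $F$ be a transverse quotient of $\cO^e$ on $Y_\Gamma$. After refining $\Delta$, there is a finite smooth cover of $S$ on each member of which the type is a constant $\tau$, and the position at standard points is given by a linear map $\sigma\to C_\tau$ on a cone $\sigma\in\Delta$.
\end{proposition}

\begin{proof}
Suppose that this holds for $\tau_{>j}$ and $c_{>j}$. Only finitely many linear maps occur, so one refinement of $\Delta$ allows Steps 1 and 2 to be performed over every member of the cover. The hypothesis of Proposition~\ref{prop:theta} concerns geometric fibers, so it follows from the case of standard points. The polynomial $\Psi_j$ is locally constant by flatness. By Lemma~\ref{lem:equivariant}(i), after shrinking, $f_j$ is a single function that is linear on the cones of the fan of $W$. Its Newton polytope is read from its recession function, so it is constant. The $c_{j,i}$ are linear by (T2).
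\end{proof}

We can now compare with the expansions of~\cite{KR}. Call a polytope a \emph{box} if its support function is linear on each orthant.

\begin{proposition}\label{prop:boxes}
Let $(X,D)$ be an snc pair with cone complex $\Sigma$. A logarithmic quotient over a standard point is carried by a decomposition of $\Sigma$ with recession fan $\Sigma$ if and only if every $Q_j$ is a box. In that case $\Gamma_{\phi_{-1}}$ restricts to such a decomposition.
\end{proposition}

\begin{proof}
If all $Q_j$ are boxes, then the recession fan of $\Gamma_{\phi_{-1}}$ is the fan of orthants. Conversely, let $\Gamma$ have recession fan $\Sigma$ and carry $F$, and suppose that $Q_{j'}$ is a box for $j'>j$. The recession cones of the cells of $\Gamma$, of $\Gamma_{\phi_j}$, and of their common subdivision are faces of orthants. Let $w$ vary in the part of an orthant where all $|w_i|$ are large. Cutting these cells by the hyperplanes $x_i=w_i$ gives a constant combinatorial type, with vertices affine in $w$. The value of $\mu-\tilde\phi$ at a vertex is a nonnegative affine function on this open region, so it vanishes everywhere or nowhere. Thus the sheaf and its map to $\bP(V^\vee)$ are independent of $w$, and so is $\theta(z_w)$. Hence $f_j$ is affine on the region, and $Q_j$ is a box.
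\end{proof}

\section{Finiteness of types}\label{sec:finite}

Return to the situation of Section~\ref{sec:reduction}. In this section $F$ ranges over the logarithmic quotients of $\cE$ with Hilbert polynomial $\Phi$ over standard points of $B$. A quantity is \emph{bounded} if it is bounded independently of $F$.

\subsection{Numerical invariants}

\begin{lemma}\label{lem:recession}
Let $A$ be a line bundle on $Z$ and let $\phi$ be piecewise affine with integral slopes. Then $\chi(F\otimes\cL(\phi)\otimes A)$ depends on $\phi$ only through its recession function.
\end{lemma}

\begin{proof}
Two functions with the same recession function have bounded difference. After adding a constant to one of them, their line bundles on the total space of the toric degeneration are nested, with quotient killed by a power of the parameter $t$. The kernel and cokernel of $t$ on this quotient have the same class. So the two restrictions to the special fiber $W_\Gamma$ have the same class in the Grothendieck group of equivariant coherent sheaves. Tensoring with $F$ is exact on such sheaves, by transversality.
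\end{proof}

Let $\Pi$ be the group of line bundles $\cL(\psi)\otimes A$, where $A$ is a line bundle on $Z$ and $\psi$ is an integral, positively homogeneous, piecewise linear function on $N_\RR$. Call such a bundle \emph{free} if $\psi$ is concave and the bundle is globally generated. Every element of $\Pi$ is a ratio of free ones. For $L_1,\dots,L_i\in\Pi$, put
\[
\langle L_1,\dots,L_i\rangle=\chi\Big(F\cdot\prod_{k=1}^i(1-L_k^{-1})\Big),
\]
computed on any sufficiently fine expansion. These \emph{brackets} vanish for $i>n$.

\subsection{Bounding the types}

\begin{theorem}\label{thm:finite}
Only finitely many types occur.
\end{theorem}

\begin{proof}
We show by descending induction on $j\geq0$ that $\tau_{\geq j}$ takes finitely many values, and that each bracket with at least $j$ fixed entries is bounded. This is clear for $j=n+1$. Assume it for $j+1$. The identity
\[
1-L^{-1}L'^{-1}=(1-L^{-1})+(1-L'^{-1})-(1-L^{-1})(1-L'^{-1})
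\]
shows that brackets with $j$ entries are multilinear up to bounded terms. The empty bracket is $\Phi(0)$, so in bounding brackets we may assume $j\geq1$.

\smallskip\noindent\textbf{Claim.} \emph{Let $L_1,\dots,L_{j-1}$ be free. Let $L_j$ either be free, or be $\cL(-\psi)$ with $\psi$ positive away from the origin. Then $\langle L_1,\dots,L_j\rangle$ is bounded below.}

\smallskip
In the second case, write $\psi=\psi'-\psi''$ as a difference of integral homogeneous concave functions. Let $\phi$ be the sum of $\phi_j$, the functions underlying the free entries, and, in the second case, $\psi'$ and $\psi''$. Then $\Gamma_\phi$ is $j$-adapted. In the first case put $K=Rp_*F$, a $j$-quotient on $Y_{\Gamma_\phi}$.

In the second case, choose cuts $\Gamma_\phi=\Gamma^0,\dots,\Gamma^s$ with $\Gamma^s$ carrying $F$, and an integer $R$ exceeding $\psi$ at all vertices of $\Gamma^s$. Add $\min(\psi',\psi''+R)$ to $\phi$, and correspondingly subdivide every $\Gamma^i$ along $\{\psi=R\}$. The function $\max(\psi-R,0)$ vanishes at all vertices. It therefore defines compatible Cartier divisors $D$ on the $Y_{\Gamma^i}$, whose equations are nonzerodivisors on transverse sheaves. The strata in $D$ belong to cells whose interiors lie in $\{\psi>R\}$, where $\Gamma^s$ has no vertex. By Proposition~\ref{prop:bad}, $\Bad(\Gamma^i)\cap D$ has dimension at most $j-1$. Away from this set, the direct image of $F|_D$ is a quotient of $\cO^e$, by the projection formula. Corollary~\ref{cor:jquot} shows that $K=Rp_*(F|_D)$ is a $(j-1)$-quotient.

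In either case, cut $K$ by generic sections of the free entries to obtain a $0$-quotient $G$ on $Y_{\Gamma_\phi}$. The Newton polytope of $\phi$ takes finitely many values. So a bundle $L=\cL(r\phi)(b)$ embeds $Y_{\Gamma_\phi}$ in a projective space of bounded dimension, and its recession $L_\infty\in\Pi$ takes finitely many values. By Lemma~\ref{lem:recession},
\[
\chi(G\otimes L^m)=\langle L_1,\dots,L_j\rangle+\sum_{i\geq1}\binom{m+i-1}{i}\langle L_1,\dots,L_j,\underbrace{L_\infty,\dots,L_\infty}_{i}\rangle .
\]
By induction, the sum ranges over finitely many polynomials. Lemma~\ref{lem:regularity} then bounds the first term from below, which proves the claim.

\smallskip
Now let all the entries be free, with $L_j=\cL(\psi_j)\otimes A$. By~\eqref{eq:H}, on the scheme-theoretic support of $F$ we have
\[
H_Z^a\cong L_j\otimes\cL(-a\|\cdot\|-\psi_j)\otimes\big(\cO_Z(a)\otimes A^{-1}\big).
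\]
For large $a$, the claim applies to each of the last two factors. Hence
\[
\langle L_1,\dots,L_j\rangle\leq a\,\langle L_1,\dots,L_{j-1},H_Z\rangle+O(1).
\]
Repeating this in each entry gives an upper bound in terms of $\langle H_Z,\dots,H_Z\rangle$, which is determined by $\Phi$. So brackets with $j$ free entries are bounded on both sides, and by multilinearity all brackets with $j$ entries are bounded.

By Lemma~\ref{lem:recession}, the polynomial $\Psi_j$ is determined by finitely many brackets with at least $j$ entries. So it takes finitely many values. The vertices of $Q_j$ lie among the finitely many weights $u_i$, and this completes the induction. Once all brackets are bounded, $\tau_{-1}$ also takes finitely many values.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Take $\phi_F=\phi_{-1}$, and combine Propositions~\ref{prop:bad}, \ref{prop:adapted}, and~\ref{prop:PL} with Theorem~\ref{thm:finite}.
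\end{proof}

\section{Assembling the projective model}\label{sec:models}

Fix a type $\tau$ of logarithmic quotients of $\cO^e$ on $\PP$. Until Section~\ref{sec:end} we work over $\ZZ$.

\subsection{A model of finite type}
The functions $f_j$ and $\phi_j$ are defined by the same formulas for every $c\in C_\tau$. Refine $C_\tau$ to a fan $\Delta$ over which $\Gamma_{\phi_{-1}}$ is semistable and $\phi_{-1}$ is integral. Let $Y\to\sA_\Delta$ be the resulting polarized expansion. Let $\mathsf R$ be the open locus of transverse quotients in the ordinary relative Quot scheme of $\cO^e_Y$ with Hilbert polynomial $\tau_{-1}$. It is a stack of finite type, and we give it the logarithmic structure pulled back from $\sA_\Delta$.

Apply Proposition~\ref{prop:PL} to $\mathsf R$. After refining $\Delta$, the locus of type $\tau$ is open and closed, and on it the position is locally given by one of finitely many linear maps $\sigma\to C_\tau$. Refine again so that the fixed locus of each of these maps is a union of cones. There is then an open substack $\sQ_\tau\subset\mathsf R$ whose standard points are exactly the pairs $(c,F)$ with $F$ of type $\tau$ and $c(F)=c$. This description persists under further refinement.

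\begin{proposition}\label{prop:model}
The stack $\sQ_\tau$ is a model for the logarithmic quotients of type $\tau$.
\end{proposition}

\begin{proof}
After a cover, a given family lives on some $Y_{\Gamma'}$, with $S\to\sA_{\Delta'}$ strict. By Proposition~\ref{prop:PL}, after refining $\Delta'$, the position is locally an integral linear map into a cone of $\Delta$. Logarithmic maps to $\sA_\Delta$ are determined by their values at standard points, so these maps glue to $S\to\sA_\Delta$. Refine again so that the common subdivision of $\Gamma'$ and $\Gamma_{\phi_{-1}}$ is semistable. By Proposition~\ref{prop:adapted} and Corollary~\ref{cor:families}, the quotient descends to $Y_S$. This gives $S\to\sQ_\tau$ and proves (M1).

Two maps with equivalent families have the same position at each standard point, so they induce the same map to $\sA_\Delta$. After a cover, the two quotients on $Y_S$ agree on a finer expansion. By (T1) they are then equal, which proves (M2).
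\end{proof}

\subsection{A projective toric stack}
Refine $\Delta$ so that Steps 1 and 2 of Construction~\ref{con:step} can be performed over $\sA_\Delta$ for every $j$. Over $\sQ_\tau$, the function attached to the $j$-th map $\theta$ is the tautological $f_j$. Lemma~\ref{lem:equivariant}(ii) therefore gives a morphism over $\sA_\Delta$,
\[
\sQ_\tau\longrightarrow\sT\subset\prod_{j=0}^n\bP\Big(\bigoplus_{i\in I_j}\cL(\ell_i+c_{j,i})\Big).
\]
Here the product is taken over $\sA_\Delta$, and $\sT$ is defined by the following condition: for every $j$ and every slope $u$ of $f_j$, some coordinate $i\in I_j$ with $u_i=u$ is nonzero. The set of slopes is constant on the interior of a cone of $\Delta$ and can only shrink on its faces, so $\sT$ is open.

\begin{proposition}\label{prop:T}
The stack $\sT$ is proper and tame over $\ZZ$, and its coarse space is a projective toric scheme.
\end{proposition}

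\begin{proof}
We have $\sT=[\mathbb V(\Xi)/T_\Lambda]$ for a fan $\Xi$ in $\Lambda\oplus\Lambda'$, where $\Lambda'=\bigoplus_j\ZZ^{I_j}/\ZZ(1,\dots,1)$. Use coordinates $(c,b)$, with $b_{j,i_0}=0$. A cone of $\Xi$ is given by a cone $\sigma\in\Delta$ and by sets $J_j\subset I_j$ of nonvanishing coordinates whose weights include all slopes of $f_j$ over $\sigma^\circ$. It consists of the points with $c\in\sigma$ such that, for each $j$, the minimum over $i\in I_j$ of
\[
b_{j,i}-\ell_i(c)-c_{j,i}
\]
is attained at every $i\in J_j$.

Thus $(c,b)$ lies in the support of $\Xi$ exactly when each $c_j$ is, up to an additive constant, the vector of values of the lower convex hull of the points $(u_i,\,b_{j,i}-\ell_i(c))$, $i\in I_j$. For $i\in I_j$, the form $\ell_i$ involves only $c_{>j}$. So $b$ determines $c_n,\dots,c_0$ in turn, and the support of $\Xi$ is the graph of a continuous piecewise linear function $c(b)$ on $\Lambda'_\RR$. Therefore $\Xi$ projects bijectively to a complete fan $\overline\Xi$. Over each affine chart of $\mathbb V(\overline\Xi)$, the stack $\sT$ is the quotient of an affine scheme by a finite diagonalizable group, with that chart as coarse space. Hence $\sT$ is proper and tame, with coarse space $\mathbb V(\overline\Xi)$.

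The values of the $j$-th hull at the $u_i$ are concave functions of $b$ on any cone where $c_{>j}$ is linear. Subdivide $\Lambda'_\RR$ into their domains of linearity, successively for $j=n,\dots,0$. Then subdivide along the preimages of the hyperplanes defining $\Delta$. Each step is given by a continuous function that is concave on the cones of the previous step. A weighted sum of these functions, with rapidly decreasing weights, is concave and defines the final subdivision.

It remains to see that this subdivision is $\overline\Xi$. On a cone of $\overline\Xi$, all hull values are linear and $c$ stays in one cone of $\Delta$. Conversely, consider a cone with these two properties. The heights of the points above the hulls are nonnegative linear functions on it. Those that vanish at an interior point vanish identically, so the cone lies in a cone of $\overline\Xi$. Thus $\overline\Xi$ is projective.
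\end{proof}

Let $\mathsf G\to\sT$ be the ordinary relative Quot scheme of $\cO^e$ on $Y\times_{\sA_\Delta}\sT$, with Hilbert polynomial $\tau_{-1}$. It is projective over $\sT$, so it is proper and tame. A power of its relatively ample bundle descends to the coarse space, which is therefore projective. The map
\[
\sQ_\tau\longrightarrow\sQ_\tau\times_{\sA_\Delta}\sT\subset\mathsf G
\]
is a section of a separated representable morphism followed by an open immersion. So it is an immersion.

\subsection{Limits}

\begin{lemma}\label{lem:limits}
Let $R$ be a discrete valuation ring with fraction field $K$. Give $\Spec R$ the logarithmic structure generated by a uniformizer $\varpi$ and an element $t\mapsto0$. Let $F$ be a transverse quotient of $\cO^e$ on $Y_\Gamma$ over $\Spec K$, with $\Gamma$ defined by a concave function. After an extension of $R$ and a dilation, $F$ extends to a logarithmic quotient over $\Spec R$.
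\end{lemma}

\begin{proof}
In coordinates $(t,w,x)$, consider the cones given by requiring $(t,x)$ to lie in a cone over a cell of $\Gamma$ and $x-w$ to lie in an orthant. Choose a smooth projective fan in the coordinates $(t,w)$ that subdivides the cone over $\Gamma$. Take it so fine that, after pullback, each of the cones above maps onto one of its cones. The associated toric morphism is equidimensional, with Cohen--Macaulay source and smooth target, so it is flat.

Dilate the target so that its special fiber is reduced, take the ordinary pullback of the morphism, set $t=0$, and twist by $P$. We obtain a semistable $W$ over $R$ and a flat, projective, $T$-equivariant family $\cY\to W$, with an invariant map $\cY\to Y_\Gamma$. The cones contained in $\{x=w\}$ give an open subset $P\times W\subset\cY$, on which this map is the composite $P\times W\to P\times^TW\to Y_\Gamma$.

By transversality, the pullback of $F$ to $\cY_K$ is flat over $W_K$. It defines an equivariant section over $W_K$ of
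\[
\operatorname{Quot}(\cY/W)\subset W\times\bP(U),
\]
where the inclusion is an equivariant Pl\"ucker embedding. By Lemma~\ref{lem:equivariant}, the section has coordinates $\theta_it^{c_i}\chi^{u_i}$ with $\theta_i\in K$. Denoting by $t$ and $\varpi$ also the coordinates on the cone of $\Spec R$, put
\[
f=\min_{\theta_i\neq0}\big(\operatorname{val}(\theta_i)\,\varpi+c_i\,t+\langle u_i,w\rangle\big).
\]
Subdivide the fan of $W$ along $f$. This changes nothing over the ray $\varpi=0$, by Lemma~\ref{lem:equivariant}(ii). The result becomes semistable after a substitution $\varpi=\varpi'^k$, $t=t'^k\varpi'^l$ with $k$ divisible and $l$ a large multiple of $k$. Call it $W'$, over $R'=R[\varpi']$.

The coordinates are now sections of $\cL(f)$ on $W'$ with no common zero. They define an equivariant map $W'\to W\times\bP(U)$, which lands in the Quot scheme because $W'$ is flat over $R'$. Restrict the corresponding quotient to $P\times W'$. It is equivariant and $W'$-flat, so it descends to a transverse quotient on $P\times^TW'$ that extends $F$.
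\end{proof}

\begin{corollary}\label{cor:closed}
The immersion $\sQ_\tau\to\mathsf G$ is closed. In particular, $\sQ_\tau$ is proper and tame, with projective coarse space.
\end{corollary}

\begin{proof}
Let $\Spec R\to\mathsf G$ send the generic point into $\sQ_\tau$. A lattice point in the interior of the corresponding cone of $\Delta$ makes the generic point a logarithmic map from $(\Spec K,\mathbb N)$. Extend its quotient by Lemma~\ref{lem:limits}. The extension has type $\tau$ by Proposition~\ref{prop:PL}. The proof of Proposition~\ref{prop:model} gives a map to $\sQ_\tau$ from a refinement of the base, which agrees with the given map generically. A refinement is proper and surjective, so it has a section after a further extension of $R$. Since $\mathsf G$ is separated, the closed point of $\Spec R$ maps into $\sQ_\tau$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:A}}\label{sec:end}
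Use the embedding of Section~\ref{sec:reduction}, and let $\tau$ be one of the finitely many types of Theorem~\ref{thm:finite}. The stack $\sQ_\tau\times B$ maps to the Artin fan of $\Delta\times\RR_{\geq0}^{r_0}$. Refine this fan so that the common subdivision of $\Gamma_{\phi_{-1}}$ and $\Gamma_X$ is semistable. This replaces $\sQ_\tau\times B$ by the source of a projective morphism followed by a root construction. By Corollary~\ref{cor:closed}, the result is proper and tame over $B$, with projective coarse space.

Pass to the closed substack on which the universal quotient factors through the pullback of $\cE$, and keep the components with Hilbert polynomial $\Phi$. Let $\sQ$ be the disjoint union of these stacks over $\tau$. It is proper and tame over $B$, with projective coarse space. By Proposition~\ref{prop:model} and Section~\ref{sec:reduction}, it is a model of $\LQuot_\Phi(X/B,\cE)$. For an snc pair, the types in which every $Q_j$ is a box give a model of the space of~\cite{KR}, by Proposition~\ref{prop:boxes}.

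Finally, a logarithmic modification of the moduli problem pulls back to one of $\sQ$. Locally it is given by finitely many subdivisions of cones of $\sQ$, and these cones embed in cones of the fan above. One further refinement of that fan dominates all of them. The resulting stack is again a model with projective coarse space, and it factors through the given modification. \qed

\end{document}
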